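\documentclass[10pt]{article}
\usepackage[paper=letterpaper,left=1.3in,right=1.3in,top=1in,bottom=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pro}[1]{\operatorname{\mathbf{Pr}}\left[#1\right]}
\newcommand{\Ex}[1]{\operatorname{\mathbf{E}}\left[#1\right]}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Quasirandom Rumor Spreading and Conductance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case broadcast time of quasirandom rumor spreading on regular graphs of a given conductance.

In this protocol, an informed vertex calls its neighbors in the order of a cyclic list, and only the starting position is random. Doerr, Friedrich and Sauerwald proved that $\Oh(\log n)$ rounds suffice under strong expansion assumptions, and they left open the case of regular graphs with constant conductance. We show that on every regular graph with conductance $\phi$, and for all lists, $\Oh(\phi^{-1}\log n)$ rounds suffice with high probability. Together with the known linear bound, this is optimal for all values of $\phi$. For an arbitrary graph with edge expansion $h$ and degrees between $\delta$ and $\Delta$, we obtain the bound $\Oh((\Delta/h)\log(2\Delta/\delta)\log n)$.
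\end{abstract}

\section{Introduction}

In a \emph{push protocol}, one vertex of a network initially knows a rumor, and in each round every informed vertex passes it to one neighbor. The number of rounds until all $n$ vertices are informed is the \emph{broadcast time}. A sparse cut is an obvious obstacle to a fast broadcast. A basic question about any such protocol is whether it is fast on all regular networks that have no sparse cut.

\subsection{Randomized and Quasirandom Rumor Spreading}

In the \emph{fully random model}, each call goes to an independently and uniformly chosen neighbor. Here the answer is known. On a regular graph with conductance $\phi$, the broadcast time is $\Oh(\phi^{-1}\log n)$ with high probability; see Mosk-Aoyama and Shah~\cite{MS08} and Giakkoupis~\cite{G11}. Chierichetti, Lattanzi and Panconesi~\cite{CLP10} showed that even the diameter of a graph with conductance $\phi$ can be of this order.

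In the \emph{quasirandom model} of Doerr, Friedrich and Sauerwald~\cite{DFS}, an adversary fixes a cyclic list of neighbors for each vertex. After being informed, the vertex picks a uniformly random position and then follows its list. The main theorem of that paper \cite[Theorem~5.1]{DFS} gives a broadcast time of $\Oh(\log n)$ on so-called \emph{expanding graphs}. These include complete graphs, random graphs and Ramanujan graphs.

For large degree $d$, being expanding is much stronger than having constant conductance, since it requires a small connected set $S$ to have $\Omega(d|S|)$ \emph{distinct} neighbors. For example, replace the vertices of a cubic expander by cliques of size $\sqrt n$ and its edges by complete bipartite graphs. The result has constant conductance, but a clique has only $3\sqrt n$ outside neighbors. Regular graphs of constant conductance are named as an open case in \cite[Section~8]{DFS}. To our knowledge, the best bounds covering all of them have remained the deterministic bounds $\Delta\cdot\operatorname{diam}(G)$ and $2n-3$ of \cite[Theorem~3.1]{DFS}.

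\subsection{Our Results}

We resolve this problem, with the optimal dependence on the conductance. Our main result (Theorem~\ref{thm:main}) holds for every connected graph, all lists and every constant $\gamma\ge1$. If the graph has edge expansion $h$, minimum degree $\delta$ and maximum degree $\Delta$, then with probability $1-n^{-\gamma}$ the quasirandom model finishes within
\[
  \Oh\Bigl(\frac{\Delta}{h}\,\log\Bigl(\frac{2\Delta}{\delta}\Bigr)\log n\Bigr)
\]
rounds. For regular graphs, and whenever $\Delta/\delta=\Oh(1)$, this is $\Oh(\phi^{-1}\log n)$. A matching construction shows that the worst case over regular graphs of conductance $\Omega(\phi)$, at failure probability $1/n$, is
\[
  \Theta\bigl(\min\{n,\ \phi^{-1}\log n\}\bigr)
\]
for all $0<\phi\le1$. We also derive the main theorem of~\cite{DFS}, including its irregular cases, from a weaker hypothesis. Table~\ref{tab:results} gives a summary.

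\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
\bf Graph class & \bf Bound from \cite{DFS} & \bf This paper\\
\hline\hline
Regular, $\phi=\Omega(1)$ & $\Oh(\Delta\log n)$ & $\Oh(\log n)$ (Thm.~\ref{thm:regular})\\
$\Delta/\delta=\Oh(1)$ & $\Oh(\Delta\,\phi^{-1}\log n)$ & $\Oh(\phi^{-1}\log n)$ (Thm.~\ref{thm:regular})\\
All connected graphs & $\Delta\cdot\operatorname{diam}(G)$ & $\Oh(\frac{\Delta}{h}\log(\frac{2\Delta}{\delta})\log n)$ (Thm.~\ref{thm:main})\\
\hline
\end{tabular}
\caption{Upper bounds on the quasirandom broadcast time. The middle column holds always, as does the bound $2n-3$. The right column holds with probability $1-n^{-\gamma}$.}
\label{tab:results}
\end{table}

These results cannot come from a general comparison with the fully random model. There are graphs with $\Delta/\delta=\Oh(1)$ on which that model takes $\Oh(\log n)$ rounds, while the quasirandom one takes $\Omega(n)$ rounds with constant probability \cite[Section~8]{DFS}.

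The difficulty is that a vertex informed long ago has no randomness left, so we cannot argue that its edges to uninformed vertices will be used soon. We show instead that there are few such edges. Consider, in a $d$-regular graph, the cut edges whose informed endpoint received the rumor about $m$ rounds ago. Bounding their number through the first $m$ calls of that endpoint leads to a contribution of the same order for each of $m=1,2,4,\dots,d$, and so loses a factor $\log d$. We therefore follow the rumor along a second edge. This gains a factor of order $\min\{m,d/m\}$, which makes the contributions summable. To treat the last uninformed vertices, we average these estimates over time with exponentially growing weights. This replaces the backward analysis of~\cite{DFS}.

\subsection{Related Work}

On the complete graph, the two models have the same broadcast time up to lower order terms~\cite{ADHP09,FH09}. Giakkoupis, Sauerwald, Sun and Woelfel~\cite{GSSW12} and Guo and Sun~\cite{GS15} achieve $\Oh(\phi^{-1}\log n)$ rounds for $\Delta/\delta=\Oh(1)$ with very few random bits. Their protocols append seeds for hash functions or pseudorandom generators to the rumor, and their results do not cover the quasirandom model.

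From~\cite{DFS} we take the idea of keeping the random choice of a vertex hidden until it is needed. Lemma~\ref{lem:linear} is a variant of the shortest path argument in~\cite{FPRU90,DFS}. Counting uninformed vertices with informed neighbors as progress is an idea also used, in a different form, by Giakkoupis~\cite{G14} in his work on vertex expansion.

\subsection{Organization}

Section~\ref{sec:model} fixes the model. Section~\ref{sec:general} proves the main theorem, and Section~\ref{sec:classes} applies it to almost regular graphs and to expanding graphs. The lower bound is in Section~\ref{sec:lower}, and Section~\ref{sec:conclusion} states what remains open.

\section{Precise Model and Preliminaries}\label{sec:model}

Let $G=(V,E)$ be a simple connected graph with $n\ge2$ vertices, and let $\Gamma(u)$ be the set of neighbors of $u$. A \emph{schedule} of $u$ is a bijection $X_u\colon\Gamma(u)\to\{1,\dots,\deg(u)\}$. If $u$ is informed in round $t$, then it calls $v$ in round $t+X_u(v)$. Repeated calls have no effect and are omitted. Given a starting vertex $s$, the round $\tau(v)$ in which $v$ is informed satisfies
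\[
  \tau(s)=0,\qquad \tau(v)=\min_{u\in\Gamma(v)}\bigl(\tau(u)+X_u(v)\bigr)\quad\text{for }v\ne s.
\]
So $\tau(v)$ is the distance from $s$ to $v$ when each arc $(u,w)$ has length $X_u(w)$. The broadcast time is $T:=\max_v\tau(v)$. For $t\in\Z$ let $I_t:=\{v:\tau(v)\le t\}$. In particular, $I_t=\emptyset$ for $t<0$.

\begin{definition}\label{def:fair}
Random schedules $(X_u)_{u\in V}$ are \emph{fair} if they are mutually independent and
\[
  \Pro{X_u(v)\le m}\ge\frac{m}{2\deg(u)}
\]
for all $u\in V$, $v\in\Gamma(u)$ and $m\in\{1,\dots,\deg(u)\}$.
\end{definition}

In the quasirandom model each $X_u(v)$ is uniformly distributed, so the schedules are fair for all lists. We need nothing else for the main theorem. For fair schedules and maximum degree $\Delta$ we have
\begin{equation}\label{eq:fair}
  \Pro{X_u(v)\le m}\ge\frac{m}{2\Delta}\qquad\text{for }m\in\{1,\dots,\Delta\}.
\end{equation}

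We \emph{expose} the schedules as in Dijkstra's algorithm. Let $u_1,\dots,u_n$ be the vertices in order of increasing $\tau$, with ties broken by a fixed order of $V$. All arc lengths are positive, so $u_i$ and $\tau(u_i)$ are determined by the schedules of $u_1,\dots,u_{i-1}$. Sometimes we expose further schedules ahead of their turn. The next schedule to be exposed will always be selected by looking only at those exposed before. Hence, conditioned on everything exposed so far, the remaining schedules are independent and have their original distributions.

The following deterministic bound gets the process started.

\begin{lem}\label{lem:linear}
If $I_t\ne V$, then $|I_t|\ge t/3$. In particular, $T<3n$.
\end{lem}
\begin{proof}
Let $t\ge1$ and let $(v_0=s,v_1,\dots,v_\ell)$ be a path with the fewest edges from $s$ to some fixed $v_\ell\notin I_t$. For a round $j\in\{1,\dots,t\}$, take the largest $i$ with $v_i\in I_{j-1}$. Then $i<\ell$, and $v_i$ has not called $v_{i+1}$ before round $j$. So its schedule is not exhausted, and in round $j$ it calls some $y\in I_t$. The $t$ ordered pairs $(v_i,y)$ obtained in this way are distinct. No vertex has more than three neighbors on a shortest path, so $t\le3|I_t|$.
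\end{proof}

\subsection*{Other Notation}

For $S\subseteq V$ we write $S^c:=V\setminus S$, $\deg_S(v):=|\Gamma(v)\cap S|$ and $\operatorname{vol}(S):=\sum_{v\in S}\deg(v)$. The number of edges between disjoint sets $S$ and $S'$ is $e(S,S')$. The \emph{edge expansion} and the \emph{conductance} are
\[
  h:=\min_{0<|S|\le n/2}\frac{e(S,S^c)}{|S|},\qquad
  \phi:=\min_{\emptyset\ne S\subsetneq V}\frac{e(S,S^c)}{\min\{\operatorname{vol}(S),\operatorname{vol}(S^c)\}}.
\]
With $\delta$ the minimum degree, we have $2/n\le h\le\delta$ and $h\ge\phi\delta$. For regular graphs, $h=\phi\delta$. The indicator of an event is $\one[\cdot]$, and $\log$ is the natural logarithm.

\section{Quasirandom Rumor Spreading on General Graphs}\label{sec:general}

This section proves the main result. Throughout, let
\[
  K:=7+\log_2(\Delta/\delta),\qquad \lambda:=\frac{h}{10^4K\Delta}.
\]

\begin{thm}\label{thm:main}
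There is an absolute constant $C$ such that for every connected graph, all fair schedules, every starting vertex and all integers $t\ge0$,
\[
  \Pro{T>2t}\le C\,n^4e^{-\lambda t}.
\]
In particular, for every constant $\gamma\ge1$ and all lists, the broadcast time of the quasirandom model is $\Oh((\Delta/h)\log(2\Delta/\delta)\log n)$ with probability at least $1-n^{-\gamma}$.
\end{thm}

We split the uninformed vertices into the two sets
\[
  A_t:=\{v\notin I_t:\deg_{I_t}(v)<\deg(v)/2\},\qquad B_t:=V\setminus(I_t\cup A_t),
\]
and measure progress by $A_t$. This set shrinks as $t$ grows. It equals $V$ for $t<0$ and is empty for $t\ge3n$.

Section~\ref{sec:boundary} states three lemmas about the boundary of $A_t$. We use them in Section~\ref{sec:growth} to reach $|A_t|\le n/2$, and in Section~\ref{sec:shrink} to reach $A_t=\emptyset$ and finish the broadcast. Their proofs follow in Section~\ref{sec:proofs}.

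\subsection{Boundary Analysis}\label{sec:boundary}

Give each vertex the weight
\[
  \beta_t(v):=\one[v\notin I_t]\,\frac{\deg_{A_t}(v)}{\deg(v)}.
\]
It lies in $[0,1]$, is determined by $I_t$, and is non-increasing in $t$. Let
\[
  M_t:=\sum_{v\in V}\beta_t(v),\qquad W_t:=\sum_{v\in V}\beta_t(v)\deg_{I_t}(v).
\]
Thus $W_t$ counts the edges leaving $I_t$, each with the weight of its uninformed endpoint. The first lemma explains why it suffices to control $W_t$.

\begin{lem}\label{lem:cut}
For all $t$ we have $e(A_t,A_t^c)\le6W_t$ and $M_t\le|A_t|+2W_t/\delta$.
\end{lem}

The \emph{age} of $u\in I_t$ at time $t$ is $t-\tau(u)$. A \emph{scale} is a number $m\in\{1,2,4,\dots\}$ with $m\le\Delta$, and $\sum_m$ always denotes a sum over all scales. For a scale $m$ let
\[
  W_{t,m}:=\sum_{u\,:\,2m\le t-\tau(u)<4m}\ \sum_{v\in\Gamma(u)}\beta_t(v),
\]
and let $W_{t,0}$ be the same sum over the vertices $u$ of age $0$ or $1$. A vertex of age at least $\Delta$ has no uninformed neighbor, so
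\begin{equation}\label{eq:split}
  W_t=W_{t,0}+\sum_mW_{t,m}.
\end{equation}
The factor that we gain at scale $m$ by following a second edge is
\[
  k_m:=\begin{cases}\min\{m,\lfloor\delta/m\rfloor\}&\text{if }m\le\delta,\\ 1&\text{if }m>\delta.\end{cases}
\]
At most $1+\log_2(\Delta/\delta)$ scales exceed $\delta$. Therefore
\begin{equation}\label{eq:sum}
  \sum_m\frac1{k_m}\le\sum_{m\le\delta}\Bigl(\frac1m+\frac{2m}{\delta}\Bigr)+1+\log_2(\Delta/\delta)\le K.
\end{equation}

The second lemma bounds the weighted boundary by the recent growth of the informed set.

\begin{lem}\label{lem:recent}
For all $t\in\Z$ and $z>0$, with probability at least $1-e^{-z}$,
\[
  \sum_mW_{t,m}\le64\Delta\Bigl(z+\sum_m\frac{|I_t\setminus I_{t-4m}|}{m\,k_m}\Bigr).
\]
\end{lem}

Late in the process, the recent growth can be far larger than $|A_t|$, and we need a different estimate. For a bounded non-negative random sequence $(Y_t)_{t\in\Z}$ that vanishes for all large $t$, define the finite number
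\[
  \Lap[Y_t]:=\sum_{t\in\Z}e^{\lambda t}\,\Ex{Y_t}.
\]
Here $t$ is a bound variable. Shifting the index gives $\Lap[Y_{t-j}]=e^{\lambda j}\Lap[Y_t]$ for all $j\in\Z$.

\begin{lem}\label{lem:average}
For every scale $m$,
\[
  \Lap[W_{t,m}]\le\frac{128\,\lambda\Delta}{k_m}\,\max\bigl\{\Lap[|A_t|],\ \Lap[M_t]\bigr\}.
\]
\end{lem}

\subsection{Analysis of the Growth Phase}\label{sec:growth}

\begin{lem}\label{lem:growth}
For all integers $b\ge0$ we have $\Pro{|A_b|>n/2}\le4n^2e^{-\lambda b}$.
\end{lem}
\begin{proof}
We may assume $b<3n$ and $e^{\lambda b}>4n^2$. With probability at least $1-3ne^{-\lambda b}$, the inequality of Lemma~\ref{lem:recent} holds with $z:=\lambda b$ for all $0\le t\le b$. We assume that this happens and that $|A_b|>n/2$, and derive a contradiction.

Let $t_0:=\lceil b/2\rceil$ and $t_0\le t\le b$. Since $I_t\subseteq A_t^c$ and $|A_t^c|<n/2$, Lemma~\ref{lem:cut} gives $W_t\ge h|I_t|/6$. Lemma~\ref{lem:linear} gives $|I_t|\ge b/6$, and so $64\Delta z\le hb/72\le h|I_t|/12$. Also, $W_{t,0}\le\Delta|I_t\setminus I_{t-2}|$. By \eqref{eq:split},
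\[
  \frac h{12}\,|I_t|\le\Delta\,|I_t\setminus I_{t-2}|+64\Delta\sum_m\frac{|I_t\setminus I_{t-4m}|}{m\,k_m}.
\]
For $t_0\le j\le b$, sum this over $t=t_0,\dots,j$ and write $\sigma_j:=\sum_{t=t_0}^j|I_t|$. A vertex lies in $I_t\setminus I_{t-r}$ for at most $r$ values of $t$. Hence \eqref{eq:sum} yields
\[
  \frac h{12}\,\sigma_j\le\Delta\,(2+256K)\,|I_j|.
\]
By the choice of $\lambda$, this implies $|I_j|\ge2\lambda\sigma_j$. So $\sigma_{j-1}\le(1-2\lambda)\sigma_j\le e^{-2\lambda}\sigma_j$ for $t_0<j\le b$. As $\sigma_{t_0}\ge1$ and $e^\lambda<4/3$, we obtain the contradiction
\[
  3n^2\ge\sigma_b\ge e^{2\lambda(b-t_0)}\ge e^{\lambda(b-1)}>3n^2.\qedhere
\]
\end{proof}

\subsection{Analysis of the Shrinking Phase}\label{sec:shrink}

\begin{lem}\label{lem:shrink}
We have $\Lap[|A_t|]=\Oh(n^4)$, with an absolute implied constant.
\end{lem}
\begin{proof}
Put $\Psi:=\Lap[|A_t|]+(2/\delta)\Lap[W_t]$. By Lemma~\ref{lem:cut}, both $\Lap[|A_t|]$ and $\Lap[M_t]$ are at most $\Psi$.

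A vertex of age $0$ or $1$ at time $t$ has age $2$ or $3$ at time $t+2$. Since the weights are non-increasing and all degrees are at most $\Delta$,
\[
  W_{t,0}\le W_{t+2,1}+\Delta\,(M_t-M_{t+2}).
\]
Lemma~\ref{lem:average} with $m=1$ now gives
\[
  \Lap[W_{t,0}]\le\Lap[W_{t,1}]+\Delta\,(1-e^{-2\lambda})\,\Lap[M_t]\le130\,\lambda\Delta\Psi.
\]
Adding the bounds of Lemma~\ref{lem:average} for all scales, and using \eqref{eq:split}, \eqref{eq:sum} and $K\ge7$, we get
\[
  \Lap[W_t]\le(130+128K)\,\lambda\Delta\Psi\le\frac h{60}\,\Psi\le\frac h{60}\,\Lap[|A_t|]+\frac1{30}\,\Lap[W_t].
\]
The last step uses $h\le\delta$. Thus $\Lap[W_t]\le(h/58)\,\Lap[|A_t|]$.

On the other hand, the definition of $h$ and Lemma~\ref{lem:cut} imply
\[
  |A_t|\le\frac6h\,W_t+n\cdot\one[|A_t|>n/2].
\]
Apply $\Lap$ and absorb the first term into the left-hand side. With Lemma~\ref{lem:growth}, this gives
\[
  \Lap[|A_t|]\le2n\sum_{t<3n}e^{\lambda t}\Pro{|A_t|>n/2}\le2n\Bigl(\frac1\lambda+3n\cdot4n^2\Bigr),
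\]
where $1/\lambda$ bounds the terms with $t<0$. Finally, $1/\lambda=\Oh(n^3)$ because $h\ge2/n$ and $\Delta<n$.
\end{proof}

It remains to inform the vertices that have many informed neighbors.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t\ge1$. Lemma~\ref{lem:shrink} shows that $\Pro{A_t\ne\emptyset}\le\Ex{|A_t|}=\Oh(n^4e^{-\lambda t})$.

Fix a vertex $v$. If $v\in B_t\setminus I_{2t}$, then $v$ has at least $\delta/2$ neighbors $u\in I_t$, and all its neighbors in $I_t$ satisfy $X_u(v)>t$. This is impossible for $t\ge\Delta$. For $t<\Delta$, expose the schedules of $u_1,\dots,u_n$ in turn. Whether $u_i\in\Gamma(v)\cap I_t$ is known before its schedule is exposed. So by \eqref{eq:fair}, each factor of
\[
  \prod_{i\,:\,u_i\in\Gamma(v)\cap I_t}\one[X_{u_i}(v)>t]\;e^{t/(2\Delta)}
\]
has conditional expectation at most $1$, and the product has expectation at most $1$. Markov's inequality gives $\Pro{v\in B_t\setminus I_{2t}}\le e^{-\delta t/(4\Delta)}\le e^{-\lambda t}$. A union bound over $v$ completes the proof.
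\end{proof}

\subsection{Proofs of the Lemmas Used in the Boundary Analysis}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
We drop the index $t$ and write $W=W^A+W^B$, according to whether the uninformed endpoint is in $A$ or in $B$. Every $v\in B$ has $\deg_I(v)\ge\deg(v)/2$. Hence
\[
  \deg_A(v)\le2\beta(v)\deg_I(v)\qquad\text{and}\qquad\beta(v)\le(2/\delta)\,\beta(v)\deg_I(v).
\]
Summing over $B$ gives $e(A,B)\le2W^B$ and the bound on $M$.

Now let $v\in A$. If $\beta(v)\ge1/4$, then $\deg_I(v)\le4\beta(v)\deg_I(v)$. Otherwise $v$ has more than $\deg(v)/4$ neighbors in $B$, and so $\deg_I(v)\le2\deg_B(v)$. Therefore $e(A,I)\le4W^A+2e(A,B)$, and
\[
  e(A,A^c)\le4W^A+3e(A,B)\le4W^A+6W^B\le6W.\qedhere
\]
\end{proof}

The other two lemmas share an exposure process, which we describe next. Fix $t\in\Z$ and a partition $V=V_1\cup V_2$. The partition is a standard decoupling device and has no influence on the protocol. Call $u$ a \emph{sender of scale $m$} if $u\in V_1$ and $2m\le t-\tau(u)<4m$. Let
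\[
  W^*_{t,m}:=\sum_{u\text{ sender of scale }m}\ \sum_{v\in\Gamma(u)\cap V_2}\beta_t(v).
\]
For every outcome of the schedules, the average of $W^*_{t,m}$ over all $2^n$ partitions is $W_{t,m}/4$.

In step $i=1,\dots,n$ we expose the schedule of $u_i$, unless it is already exposed. We then define a set $H_i$ as follows.
\begin{itemize}
\item If $u_i$ is a sender of scale $m\le\delta$, let $J_i$ be the set of all $v\in\Gamma(u_i)\cap V_2$ with $X_{u_i}(v)\le m$ whose schedules are still unexposed. Expose these schedules as part of step $i$, and put
\[
  H_i:=\{x\notin I_{t-4m}:X_v(x)\le k_m\text{ for some }v\in J_i\cap\Gamma(x)\}.
\]
\item If $u_i$ is a sender of scale $m>\delta$, put
\[
  H_i:=\{x\in\Gamma(u_i)\setminus I_{t-4m}:X_{u_i}(x)\le m\}.
\]
\item If $u_i$ is not a sender, put $H_i:=\emptyset$.
\end{itemize}
Let $\F_i$ be the information exposed in steps $1,\dots,i$. Then $\F_{i-1}$ determines $u_i$, whether it is a sender, and its scale. If $u_i$ is a sender of scale $m$, then $\F_{i-1}$ also determines $I_{t-4m}$, because $\tau(u_i)>t-4m$. The schedule of a sender is never exposed ahead of its turn, since senders lie in $V_1$. Moreover, $\tau(u_i)\le t-2m$ and $k_m\le m$ imply
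\begin{equation}\label{eq:H}
  H_i\subseteq I_t\setminus I_{t-4m}\qquad\text{and}\qquad|H_i|\le m\,k_m.
\end{equation}
Define
\[
  p_i(x):=\Pro{x\in H_i\mid\F_{i-1}},\qquad P_{t,m}(x):=\sum_{i\,:\,u_i\text{ sender of scale }m}p_i(x),
\]
and
\[
  \omega_{t,m}(x):=\begin{cases}\one[x\in A_t]&\text{if }m\le\delta,\\ \beta_t(x)&\text{if }m>\delta.\end{cases}
\]
In both cases $\omega_{t,m}(x)$ is determined by $I_t$, is non-increasing in $t$, and is at most $\one[x\notin I_t]$.

\begin{lem}\label{lem:probe}
For every scale $m$ and every outcome of the schedules that has positive probability,
\[
  \sum_{x\in V}\omega_{t,m}(x)\,P_{t,m}(x)\ge\frac{m\,k_m}{8\Delta}\,W^*_{t,m}.
\]
\end{lem}
\begin{proof}
Let $u_i$ be a sender of scale $m$. If $m>\delta$, then \eqref{eq:fair} gives $p_i(x)\ge m/(2\Delta)$ for all $x\in\Gamma(u_i)\setminus I_t$. Multiplying by $\beta_t(x)$ and summing proves the claim.

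Let $m\le\delta$. Condition on $\F_{i-1}$ and fix $x\notin I_{t-4m}$. Let $U$ be the set of vertices in $V_2\cap\Gamma(u_i)\cap\Gamma(x)$ whose schedules are unexposed before step $i$. The quantity
\[
  y:=\sum_{v\in U\cap J_i}\frac{k_m}{2\deg(v)}
\]
is determined by $X_{u_i}$ and satisfies $y\le mk_m/(2\delta)\le1/2$. Given $X_{u_i}$, the events $X_v(x)\le k_m$ for $v\in U\cap J_i$ are independent. Since $k_m\le\delta$, fairness shows that at least one of them occurs with probability at least $1-e^{-y}\ge y/2$. Averaging over $X_{u_i}$ and using \eqref{eq:fair}, we obtain
\[
  p_i(x)\ge\frac{m\,k_m}{8\Delta}\sum_{v\in U}\frac1{\deg(v)}.
\]

Every vertex whose schedule was exposed before step $i$ lies in $I_t$. Indeed, it either precedes $u_i$, or it is called within $m'$ rounds by a sender of some scale $m'$. So in every outcome, $U$ contains $(V_2\cap\Gamma(u_i)\cap\Gamma(x))\setminus I_t$. Summing over $x\in A_t$ gives
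\[
  \sum_{x\in A_t}p_i(x)\ge\frac{m\,k_m}{8\Delta}\sum_{v\in(\Gamma(u_i)\cap V_2)\setminus I_t}\frac{\deg_{A_t}(v)}{\deg(v)}
  =\frac{m\,k_m}{8\Delta}\sum_{v\in\Gamma(u_i)\cap V_2}\beta_t(v).
\]
Now sum over the senders of scale $m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:recent}]
Fix a partition. If $u_i$ is a sender of scale $m$, let
\[
  \xi_i:=\frac{|H_i\setminus(H_1\cup\dots\cup H_{i-1})|}{m\,k_m},
\]
and let $\xi_i:=0$ if $u_i$ is not a sender. By \eqref{eq:H}, we have $0\le\xi_i\le1$ and
\[
  \sum_i\xi_i\le Z:=\sum_m\frac{|I_t\setminus I_{t-4m}|}{m\,k_m}.
\]
A vertex outside $I_t$ belongs to none of the sets $H_j$. Together with Lemma~\ref{lem:probe}, this shows that in every outcome
\[
  \sum_i\Ex{\xi_i\mid\F_{i-1}}\ge\sum_m\frac1{m\,k_m}\sum_{x\notin I_t}P_{t,m}(x)\ge\frac1{8\Delta}\sum_mW^*_{t,m}.
\]
Since $e^{-y}\le1-y/2$ on $[0,1]$, the variable $\exp(\frac12\Ex{\xi_i\mid\F_{i-1}}-\xi_i)$ has conditional expectation at most $1$ given $\F_{i-1}$. Taking the product over $i$ yields
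\[
  \Ex{\exp\Bigl(\frac1{16\Delta}\sum_mW^*_{t,m}-Z\Bigr)}\le1.
\]
The variable $Z$ does not depend on the partition. Averaging over all partitions and using convexity of the exponential function, we get
\[
  \Ex{\exp\Bigl(\frac1{64\Delta}\sum_mW_{t,m}-Z\Bigr)}\le1.
\]
Markov's inequality gives the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
Fix a partition, a scale $m$ and a vertex $x$. Write $\omega_t:=\omega_{t,m}(x)$ and $P_t:=P_{t,m}(x)$.

First fix $t$ as well, and consider in its exposure process the products
\[
  \Pi_j:=\prod_{i\le j\,:\,u_i\text{ sender of scale }m}\one[x\notin H_i]\;e^{p_i(x)},\qquad 0\le j\le n.
\]
They form a supermartingale, as $(1-p)e^p\le1$. The index $\nu:=|I_{t-4m}|$ is a stopping time: for $j<n$, the event $\nu\le j$ means $\tau(u_{j+1})>t-4m$, which is determined by $\F_j$. The weight $\omega_{t-4m}$ is determined by $\F_\nu$. All senders of scale $m$ come after step $\nu$, so $\Pi_\nu=1$. If $\omega_t>0$, then $x\notin I_t$, and \eqref{eq:H} gives $\Pi_n=e^{P_t}$. By monotonicity of the weights and optional stopping,
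\[
  \Ex{\omega_t\,e^{P_t}}\le\Ex{\omega_{t-4m}\,\Pi_n}\le\Ex{\omega_{t-4m}}.
\]

This holds for every $t\in\Z$. The exposure process depends on $t$, but all $P_t$ are functions of the same schedules. Multiplying by $e^{\lambda t}$ and summing gives
\[
  \Lap[\omega_te^{P_t}]\le e^{4m\lambda}\,\Lap[\omega_t].
\]
Note that $0<\Lap[\omega_t]<\infty$. Consider the probability distribution on pairs $(t,\text{outcome})$ whose masses are proportional to $e^{\lambda t}\,\omega_t\Pro{\text{outcome}}$. Under it, $e^{P_t}$ has mean at most $e^{4m\lambda}$. By Jensen's inequality, $P_t$ has mean at most $4m\lambda$, that is,
\[
  \Lap[\omega_tP_t]\le4m\lambda\,\Lap[\omega_t].
\]
Summing over $x$ and applying Lemma~\ref{lem:probe}, we obtain
\[
  \Lap[W^*_{t,m}]\le\frac{32\,\lambda\Delta}{k_m}\,\Lap\Bigl[\sum_{x\in V}\omega_{t,m}(x)\Bigr].
\]
The inner sum is $|A_t|$ for $m\le\delta$ and $M_t$ for $m>\delta$. Averaging over all partitions proves the lemma.
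\end{proof}

\section{Graph Classes}\label{sec:classes}

In this section, $\gamma\ge1$ is an arbitrary constant.

\subsection{Regular and Almost Regular Graphs}

Since $h\ge\phi\delta$, Theorem~\ref{thm:main} and Lemma~\ref{lem:linear} give the following answer to the problem of~\cite{DFS}.

\begin{thm}\label{thm:regular}
Let $G$ be a connected graph with conductance $\phi$ and $\Delta/\delta=\Oh(1)$. For all lists and every starting vertex, the broadcast time of the quasirandom model is $\Oh(\min\{n,\phi^{-1}\log n\})$ with probability at least $1-n^{-\gamma}$.
\end{thm}

The bound carries over to the \emph{quasirandom pull model}. Here every vertex runs cyclically through its list from round~$1$ on, starting at an independent uniform position. It learns the rumor when it calls a vertex that was informed in an earlier round. The proof is the time reversal familiar from the fully random model (see, e.g.,~\cite{CLP10,G11}).

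\begin{cor}
Under the assumptions of Theorem~\ref{thm:regular}, the quasirandom pull model informs all vertices in $\Oh(\phi^{-1}\log n)$ rounds with probability at least $1-n^{-\gamma}$.
\end{cor}
\begin{proof}
A vertex $w$ is informed by round $t$ exactly if there is a path from $w$ to $s$ on which each vertex calls the next one, at strictly decreasing times in $\{1,\dots,t\}$. Reverse the order of these $t$ rounds. Each vertex then follows its reversed list from a uniform position, and the event becomes that pushing from $w$ informs $s$ by round $t$. For the push model, letting the lists run from round~$1$ does not change the distribution of the process \cite[Section~2]{DFS}. Now apply Theorem~\ref{thm:main} and a union bound over $w$.
\end{proof}

\subsection{Expanding Graphs}

Sparse random graphs can have vertices of constant degree, and then $h$ is much smaller than $\Delta$. The next theorem allows such vertices.

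\begin{thm}\label{thm:expanding}
Let $0<a\le1$ be a constant. Let $G$ be a connected graph such that
\begin{equation}\label{eq:weak}
  e(S,S^c)\ge a\Delta|S|\qquad\text{for all connected $S$ with }3\le|S|\le n/2.
\end{equation}
Suppose that $\delta=\Omega(\Delta)$ or $\Delta=\Oh(\log n)$. Then for all lists, the broadcast time of the quasirandom model is $\Oh(\log n)$ with probability at least $1-n^{-\gamma}$.
\end{thm}
\begin{proof}
Call a vertex \emph{light} if its degree is less than $a\Delta/2$, and \emph{heavy} otherwise. If $\delta=\Omega(\Delta)$, we first decrease $a$ so that no vertex is light. Put $b:=\lceil2/a\rceil$.

The edge expansion of any graph is attained by a connected set, so $h\ge\min\{a,1/2\}$. If $\Delta<4(b+1)/a$, the claim therefore follows directly from Theorem~\ref{thm:main}. Assume $\Delta\ge4(b+1)/a$, which implies $3\le b+1\le n/2$.

Every vertex has fewer than $b$ light neighbors. Otherwise it would form, with $b$ of them, a connected set with at most $\Delta+ab\Delta/2\le ab\Delta$ outgoing edges, contrary to \eqref{eq:weak}. Likewise, no three light vertices form a connected set. So every vertex is within distance two of a heavy vertex.

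Let $G'$ be the graph induced by the heavy vertices. Each of them keeps at least half of its neighbors. In $G'$, a connected set $S$ containing at most half of the vertices has at least
\[
  (a\Delta/2-b-1)\,|S|\ge a\Delta|S|/4
\]
outgoing edges. This follows from \eqref{eq:weak} if $|S|\ge3$, and from the degrees if $|S|\le2$. Hence $G'$ is connected, and its edge expansion and minimum degree are at least $a\Delta/4$.

For heavy $u$, let $X'_u$ rank the heavy neighbors of $u$ in the order given by $X_u$. Then $X'_u(v)\le X_u(v)\le bX'_u(v)$. The first inequality shows that the schedules $X'_u$ are fair on $G'$. By Theorem~\ref{thm:main}, their broadcast time $T'$ from a fixed heavy vertex nearest to $s$ is $\Oh(\log n)$ with probability at least $1-n^{-\gamma}$. The second inequality gives $T\le bT'+4\Delta$. The term $4\Delta$ is needed only if there are light vertices, and in that case $\Delta=\Oh(\log n)$.
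\end{proof}

Theorem~\ref{thm:expanding} contains \cite[Theorem~5.1]{DFS}. To see this, let $d$ be the average degree. The expanding graphs of \cite[Definition~4.1]{DFS} are connected and have the following properties.
\begin{description}
\item[(P1)] For each constant $C_\alpha\in(0,d/2]$, connected sets $S$ with $3\le|S|\le C_\alpha n/d$ have $\Omega(d|S|)$ neighbors outside $S$.
\item[(P2)] For some constants $C_\delta,C_\omega>0$ and all non-empty $S$, all but at most $C_\omega n^2/(d|S|)$ vertices of $S^c$ have at least $C_\delta d|S|/n$ neighbors in $S$.
\item[(P3)] We have $d=\Omega(\Delta)$, and $d=\Oh(\log n)$ or $d=\Oh(\delta)$.
\end{description}
Only \eqref{eq:weak} needs checking. For $|S|\le4C_\omega n/d$, it follows from (P1) with $C_\alpha=\min\{d/2,4C_\omega\}$. For larger $S$ with $|S|\le n/2$, property (P2) provides at least $n/4$ vertices of $S^c$ with at least $C_\delta d|S|/n$ neighbors in $S$ each. Thus $e(S,S^c)\ge C_\delta d|S|/4=\Omega(\Delta|S|)$.

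\section{Lower Bound for the Quasirandom Model on Regular Graphs}\label{sec:lower}

We now show that Theorem~\ref{thm:regular} is optimal for every value of the conductance. The construction places copies of the two-clique bottleneck from \cite[Section~8]{DFS} along the edges of an expander.

\begin{thm}\label{thm:lower}
There is a constant $c>0$ with the following property. For all sufficiently large $n$ and all $0<\phi\le1$, there is a regular graph with between $n/2$ and $n$ vertices and conductance at least $c\phi$, together with lists and a starting vertex, such that the quasirandom model satisfies
\[
  \Pro{T\ge c\,\min\{n,\phi^{-1}\log n\}}\ge n^{-1/2}.
\]
\end{thm}
\begin{proof}
Let $\ell:=2\lfloor(\log_2n)/24\rfloor$ and $r:=2\lceil\min\{n/100,\,2\ell/\phi\}\rceil$. For large $n$ we have $4\ell\le r\le\min\{n/30,\,5\ell/\phi\}$. Let $N$ be the largest even number with $N(2r+3\ell/2)\le n$, so that $N\ge10$. Take a cubic graph $F$ on $N$ vertices whose edge expansion is at least an absolute constant $c_0>0$. Such graphs exist for all large even $N$ by Bollob\'as~\cite{B88}. For bounded $N$, any connected cubic graph will do.

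Replace each vertex $a$ of $F$ by a $(2r-3\ell/2)$-regular graph on a set $Q_a$ of $2r$ vertices, and split $Q_a$ into two halves. For each edge $\{a,b\}$ of $F$, add $\ell$ new vertices, called \emph{connectors}. Join $\ell/2$ of them to the first halves of $Q_a$ and $Q_b$, and join the others to the second halves. The resulting graph is $2r$-regular and has $N(2r+3\ell/2)\in[n/2,n]$ vertices.

To bound its conductance, consider a cut $(S,S^c)$ with $q$ edges. Let $S_0:=\{a:|Q_a\cap S|>r\}$. Exchanging $S$ and $S^c$ if necessary, we may assume $|S_0|\le N/2$. Let $y_a:=\min\{|Q_a\cap S|,|Q_a\setminus S|\}$. At least $y_a(r-3\ell/2)\ge y_ar/2$ cut edges lie inside $Q_a$, so $\sum_ay_a\le2q/r$.

Call a connector $v$ \emph{misplaced} if, for one of the two sets $Q_a$ adjacent to it, exactly one of the statements $v\in S$ and $a\in S_0$ holds. Then $v$ has at least $r-y_a$ cut edges. At most $4q/r^2$ indices $a$ have $y_a>r/2$, and they account for at most $12\ell q/r^2\le3q/r$ connectors. Each other misplaced connector has at least $r/2$ cut edges, and no two connectors are adjacent. So at most $5q/r$ connectors are misplaced.

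All connectors of an edge of $F$ leaving $S_0$ are misplaced. Hence $\ell c_0|S_0|\le5q/r$, and
\[
  |S|\le(2r+3\ell)\,|S_0|+\sum_ay_a+5q/r=\Oh(q/\ell).
\]
Thus the edge expansion is $\Omega(\ell)$, and the conductance is $\Omega(\ell/r)=\Omega(\phi)$.

Start the rumor in some $Q_a$. Let each of the $3\ell$ adjacent connectors list its $r$ neighbors in $Q_a$ consecutively. With probability $4^{-3\ell}\ge n^{-1/2}$, each of them starts in the first half of this block. Then their first $r/2$ calls all go into $Q_a$, and $T>r/2=\Omega(\min\{n,\phi^{-1}\log n\})$.
\end{proof}

\section{Conclusion and Outlook}\label{sec:conclusion}

On regular and almost regular graphs, a single random choice per vertex gives the same conductance bound as a fresh choice in every round, whatever the lists are. The proof of the main theorem uses only fairness. It therefore covers every protocol in which the vertices independently order their neighbors and the position of each single neighbor is uniform.

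For very irregular graphs we do not know whether the factor $\log(2\Delta/\delta)$ in Theorem~\ref{thm:main} is needed. It comes from the scales between $\delta$ and $\Delta$, where we have no gain from a second edge. It would also be interesting to know whether a quasirandom push-pull protocol takes $\Oh(\phi^{-1}\log n)$ rounds on all graphs, as the fully random one does~\cite{G11}.

\end{document}
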